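\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ent}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\chif}{\chi_{\mathrm f}}
\newcommand{\vt}{\overline\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

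\title[Polynomial odd-girth thresholds]{The Erd\H{o}s--Hajnal Odd-Girth Problem Has Polynomial Thresholds for the Fractional and Strict Vector Chromatic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a graph parameter $f$ and an odd integer $g\ge5$, let $M_f(k,g)$ be the threshold above which $f(G)$ forces a subgraph $H$ of odd girth at least $g$ with $f(H)\ge k$. The Erd\H{o}s--Hajnal high-girth subgraph conjecture has been disproved, but Steiner showed that its odd-girth form holds, with thresholds bounded by towers of height $(g-3)/2$. We replace these towers by polynomials for the fractional chromatic number $\chif$, the Hall ratio $\rho$ and the strict vector chromatic number $\vt$:
\[
 M_{\chif}(k,g),\ M_\rho(k,g)=O_g\bigl(k^{g-3}\log^2k\bigr),
 \qquad
 M_{\vt}(k,g)=\Theta_g\bigl(k^{g-2}\bigr).
\]
For triangle-free subgraphs the first bound is optimal up to one factor of $\log k$, so the threshold in the fractional form of R\"odl's theorem is $k^{2+o(1)}$. We also prove that, for every graph $T$, a graph whose fractional chromatic number exceeds a fixed polynomial in $|V(T)|$ has a subgraph that maps homomorphically to $T$ and has chromatic number $\chi(T)$.

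The subgraphs are obtained by labelling the vertices independently with vertices of a template graph. They are analysed by an entropy argument in the fractional case, and by symmetrization and Grothendieck's inequality in the vector case. For the ordinary chromatic number our bounds retain a factor $\log|V(G)|$.
\end{abstract}

\maketitle

\section{Introduction}

A problem of Erd\H{o}s and Hajnal from the 1960s asks whether large chromatic number forces a subgraph of large girth and large chromatic number. R\"odl \cite{Rodl} proved that triangles can be avoided, and Mohar and Wu \cite{MWtriangle} proved the same for the fractional chromatic number, in both cases with tower-type bounds. Li \cite{Li} gave a positive answer, with polynomial thresholds, for graphs whose number of edges is polynomial in their chromatic number. He also developed a random-thinning approach to the fractional problem and carried it out for several structured families. Kohlmeyer and Kruer then showed that $4$-cycles cannot be avoided in general; see the account and sharpening by Nguyen and Walczak \cite{NW}. Short odd cycles, on the other hand, can always be avoided. This was conjectured in \cite{MWtriangle} and proved by Steiner \cite{Steiner}. The remaining issue is how large the thresholds are.

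For a graph parameter $f$, a real number $k\ge2$ and an odd integer $g\ge5$, let $M_f(k,g)$ be the infimum of all $N$ such that
\[
 f(G)\ge N
 \quad\Longrightarrow\quad
 \text{some $H\subseteq G$ has odd girth at least $g$ and $f(H)\ge k$.}
\]
Steiner treats four parameters: the chromatic number $\chi$, the fractional chromatic number $\chif$, the Hall ratio $\rho$, and the strict vector chromatic number $\vt$. For each of them, for fixed $g$ and $\eps>0$ and for large $k$, he proves
\begin{equation}\label{eq:steiner}
 M_f(k,g)\le\exp^{((g-3)/2)}\bigl(k^{3+\eps}\bigr),
\end{equation}
where $\exp^{(j)}$ is the $j$-fold iterated exponential. Complete graphs give only polynomial lower bounds.

\subsection{Main theorem}

We show that the growth is polynomial for three of the four parameters, with no assumption on the order or the density of the host graph.

\begin{theorem}[Polynomial fractional thresholds]\label{thm:main}
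Let $g\ge5$ be odd and let $k\ge2$. Every graph $G$ with
\[
 \chif(G)\ge(240gk)^{g-3}\log^2(16k)
\]
has a subgraph $H$ of odd girth at least $g$ with $\chif(H)>k$. The same statement holds with $\rho$ in place of $\chif$.
\end{theorem}

The exponent $g-3$ cannot be lowered below $(g-1)/2$, by Proposition~\ref{prop:lower}. These two numbers coincide in the triangle-free case.

\begin{corollary}[The fractional R\"odl threshold]\label{cor:rodl}
There are absolute constants $c,C>0$ such that, for $f\in\{\chif,\rho\}$ and all $k\ge2$,
\[
 ck^2\log k\le M_f(k,5)\le Ck^2\log^2k .
\]
\end{corollary}

Thus, up to one logarithm, no graph is a worse host than a complete graph with the same fractional chromatic number.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:extraction}. The proof of \eqref{eq:steiner} covers all edges of the host by few subgraphs of large odd girth, using lower bounds for multicolour Ramsey numbers. We use a single random subgraph instead. Fix a graph $T$ of large odd girth, give each vertex of $G$ an independent uniform label from $V(T)$, and keep the edges whose labels are adjacent in $T$. No short odd cycle survives, so there is no deletion step to pay for. The difficulty is that an independent set may be chosen after all the labels have been seen. We control this by bounding the information that such a set carries about the labels of its own vertices.

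For the ordinary chromatic number the theorem has the following consequence.

\begin{corollary}[Ordinary chromatic number]\label{cor:integer}
Let $g\ge5$ be odd and let $k\ge2$. Every graph $G$ on $n\ge2$ vertices with
\[
 \chi(G)\ge1+(240gk)^{g-3}\log^2(16k)\log n
\]
has a subgraph of odd girth at least $g$ and chromatic number greater than $k$.
\end{corollary}

We have not been able to remove the factor $\log n$, and so we do not improve \eqref{eq:steiner} for $f=\chi$.

\subsection{The strict vector chromatic number}

For $\vt$ we determine the order of magnitude of the threshold at every odd girth.

\begin{theorem}[Sharp vector thresholds]\label{thm:vector}
For every odd $g\ge5$ and every $k\ge2$,
\[
 (k-1)^{g-2}\le M_{\vt}(k,g)\le(48gk)^{g-2}.
\]
\end{theorem}

The lower bound, and the existence of subgraphs of \emph{complete} graphs that match it in order of magnitude, go back to Alon \cite{Alon} and Alon and Kahale \cite{AK}. The new assertion is that every host graph does as well.

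\subsection{Prescribed homomorphic images}

Random labelling also works when $T$ has no pseudorandom structure. Write $H\to T$ if there is a homomorphism from $H$ to $T$.

\begin{theorem}[Arbitrary templates]\label{thm:hom}
Let $T$ and $F$ be graphs on $t\ge2$ and $q\ge2$ vertices respectively, with $T\not\to F$. Every graph $G$ with
\[
 \chif(G)\ge120\,t^3q^2\log^2(4tq)
\]
has a subgraph $H$ with $H\to T$ and $H\not\to F$.
\end{theorem}

When $\chi(T)\ge3$, taking $F=K_{\chi(T)-1}$ gives $H\to T$ with $\chi(H)=\chi(T)$. Taking $T$ to be a Kneser graph \cite{LovKneser} then shows that sufficiently large $\chif(G)$ forces a subgraph $H$ with
\[
 \chi(H)\ge k,\qquad \chif(H)<2+\eps .
\]
This is stronger than large odd girth. It does not follow by covering a complete graph as in \cite{Steiner}, since $m$ graphs with $\chif<2+\eps$ can cover the edges of $K_N$ only if $N<(2+\eps)^m$.

\subsection{Conventions and notation}

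Graphs are finite, simple and non-empty, and subgraphs need not be induced. The odd girth is the length of a shortest odd cycle, and is infinite for a bipartite graph. Logarithms and entropies use base $e$. We write $\Ent$ for Shannon entropy and $h(\beta)$ for the entropy of a Bernoulli variable of mean $\beta$. The function $h$ is concave and $h(\beta)\le\beta\log(e/\beta)$.

A \emph{weighting} of $G$ is a non-zero function $w:V(G)\to[0,\infty)$, and $\alpha_w(G)$ is the largest weight of an independent set. Then
\[
 \chif(G)=\max_w\frac{w(V(G))}{\alpha_w(G)},
\]
and $\rho(G)$ is the same maximum taken over $\{0,1\}$-valued weightings. The parameter $\vt(G)$ is the Lov\'asz number of the complement of $G$. By \cite{LovShannon}, it is the maximum of $\sum_{u,v}X_{uv}$ over all positive semidefinite matrices $X$ of trace $1$ such that $X_{uv}=0$ whenever $u$ and $v$ are distinct and non-adjacent. We call such matrices \emph{feasible}.

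\section{Templates and labellings}\label{sec:templates}

Given graphs $G$ and $T$ and a \emph{labelling} $\pi:V(G)\to V(T)$, let $G_\pi$ be the spanning subgraph of $G$ with
\[
 E(G_\pi)=\{uv\in E(G):\pi(u)\pi(v)\in E(T)\}.
\]
The map $\pi$ is a homomorphism $G_\pi\to T$, so the odd girth of $G_\pi$ is at least that of $T$. A \emph{random labelling} has independent uniform values.

\begin{definition}[Templates]
An \emph{$(\eps,p)$-template} is a $d$-regular graph on $t$ vertices, with $d=pt\ge1$, whose adjacency matrix has operator norm at most $\eps d$ on the space of vectors with sum zero.
\end{definition}

\begin{lemma}[Expansion]\label{lem:expansion}
Let $T$ be an $(\eps,p)$-template on $t$ vertices. Then $\eps t\ge1$. For every non-empty $A\subseteq V(T)$, at most $4\eps^2t^2/|A|$ vertices have fewer than $p|A|/2$ neighbours in $A$.
\end{lemma}

\begin{proof}
The $t-1$ non-trivial eigenvalues sum to $-d$, which gives the first claim. The adjacency matrix maps $\one_A-(|A|/t)\one$ to the vector with entries $|N_T(i)\cap A|-p|A|$. Hence
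\[
 \sum_i\bigl(|N_T(i)\cap A|-p|A|\bigr)^2\le\eps^2p^2t^2|A|.
\]
Each vertex counted in the second claim contributes at least $p^2|A|^2/4$ to this sum.
\end{proof}

Graphs with the following parameters, up to constants, were constructed in \cite{Alon,AK}. To keep the paper self-contained we give a variant of Kopparty's triangle-free construction \cite{Kopparty}.

\begin{lemma}[Templates of large odd girth]\label{lem:template}
For every odd $g\ge5$ and every $0<\eps\le1$ there is an $(\eps,p)$-template of odd girth at least $g$ with
\[
 1/p\le4(3g/\eps)^{g-4}.
\]
\end{lemma}

\begin{proof}
Put $\ell=g-2$, and let $Q$ be the least power of two with $Q\ge1+\ell/\eps$. Then $Q\le3g/\eps$. Let $\Tr:\mathbb F_Q\to\mathbb F_2$ be the trace, and let $T$ be the Cayley graph of the additive group $\mathbb F_Q^\ell$ with generators
\[
 (xy,xy^2,\dots,xy^\ell),\qquad \Tr x=1,\quad y\ne0 .
\]
These vectors are non-zero, and the first two coordinates determine $x$ and $y$. So $T$ is regular of degree $d=Q(Q-1)/2$, and $p=d/Q^\ell\ge Q^{4-g}/4$.

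Suppose that $r\le\ell$ generators, with parameters $(x_i,y_i)$, have sum zero. Any $\ell$ or fewer of the vectors $(y,\dots,y^\ell)$, $y\ne0$, are linearly independent, by the Vandermonde determinant. Therefore the $x_i$ sharing any given value of $y_i$ sum to zero. In particular $\sum_ix_i=0$, and taking traces shows that $r$ is even. Thus $T$ has odd girth at least $\ell+2=g$.

The non-trivial eigenvalues are indexed by $a\in\mathbb F_Q^\ell\setminus\{0\}$. With $f_a(y)=\sum_{j=1}^\ell a_jy^j$, they equal
\[
 \sum_{y\ne0}\sum_{x\in\mathbb F_Q}\frac{1-(-1)^{\Tr x}}2\,(-1)^{\Tr(xf_a(y))}
 =\frac Q2\Bigl(|\{y\ne0:f_a(y)=0\}|-|\{y\ne0:f_a(y)=1\}|\Bigr).
\]
Since $f_a$ is a non-constant polynomial of degree at most $\ell$, both counts lie in $[0,\ell]$. The eigenvalue therefore has absolute value at most $\ell Q/2=\ell d/(Q-1)\le\eps d$.
\end{proof}

\section{Random label extraction}\label{sec:extraction}

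This section proves Theorem~\ref{thm:main}. Two ingredients come from earlier work. Ordering the vertices by decreasing weight, in order to remove the dependence on $|V(G)|$, is the device of Mohar and Wu \cite{MWrandom}. Following a shrinking set of available vertices of an expander is the method of Kleitman and Winston \cite{KW} and of Alon and R\"odl \cite{AR}. For a complete host, our construction is essentially the sampling of a pseudorandom graph used by Mubayi and Verstra\"ete \cite{MV}. The step that handles a general host is the selection, inside an arbitrary independent set, of vertices whose labels cannot be predicted.

We use partial summation in the following form. If $w_1\ge\dots\ge w_n\ge0$, then
\begin{equation}\label{eq:abel}
 \sum_{v\le j}a_v\le\sum_{v\le j}b_v\ \text{ for all }j\le n
 \quad\Longrightarrow\quad
 \sum_vw_va_v\le\sum_vw_vb_v .
\end{equation}

\begin{lemma}[The flat part of a distribution]\label{lem:flat}
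Let $\nu$ be a probability distribution on a set of size $t$, and let $1\le s<t$ be an integer. There is a function $0\le\sigma\le\nu$, of total mass $\theta$, such that
\[
 \max_i\sigma(i)\le\frac\theta s,
 \qquad
 \log t-\Ent(\nu)\ge(1-\theta)\log\frac ts-\log2 .
\]
\end{lemma}

\begin{proof}
Let $J$ consist of $s$ most likely points, let $\tau=\min_{i\in J}\nu(i)$, and put $\sigma=\min\{\nu,\tau\}$. Then $\theta=s\tau+1-\nu(J)$. This gives both $\sigma\le\tau\le\theta/s$ and $\nu(J)\ge1-\theta$. It remains to observe that
\[
 \Ent(\nu)\le\log2+\nu(J)\log s+(1-\nu(J))\log t .\qedhere
\]
\end{proof}

\begin{theorem}[Weighted extraction]\label{thm:extraction}
Let $k\ge2$, and let $T$ be an $(\eps,p)$-template with $\eps=1/(80k)$. Let $w$ be a weighting of a graph $G$, of total weight $W$, and suppose that
\[
 W>\frac{26k\log^2(16k)}p\,\alpha_w(G).
\]
Then a random labelling $\pi:V(G)\to V(T)$ satisfies $\E\,\alpha_w(G_\pi)<W/k$.
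\end{theorem}

\begin{proof}
Identify $V(G)$ with $[n]$ so that $w_1\ge\dots\ge w_n$. For each $\pi$ fix an independent set $I=I(\pi)$ of $G_\pi$ of maximum weight. Write $\E\,w(I)=\beta W$, and suppose for a contradiction that $\beta\ge1/k$.

Put $t=|V(T)|$, $s=\lceil4\eps t\rceil$ and $\Lambda=\log(16k)$. Since $\eps t\ge1$, we have $s\le5\eps t$, and so
\begin{equation}\label{eq:ts}
 16k\le t/s\le20k .
\end{equation}

\smallskip
\noindent\emph{The information carried by $I$.}
Let $X_v$ be the indicator of $v\in I$, and let $\calF_v$ be generated by the pairs $(X_u,\pi(u))$ with $u\le v$. Let $\nu_v$ be the conditional distribution of $\pi(v)$ given $\calF_{v-1}$ and $X_v$, and put $D_v=\log t-\Ent(\nu_v)\ge0$. For every $j\le n$, the chain rule gives
\[
 j\log t\le\Ent\bigl(X_1,\pi(1),\dots,X_j,\pi(j)\bigr)
 =\sum_{v\le j}\bigl(\Ent(X_v\mid\calF_{v-1})+\log t-\E D_v\bigr).
\]
Hence $\sum_{v\le j}\E D_v\le\sum_{v\le j}h(\E X_v)$. By \eqref{eq:abel} and concavity,
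\begin{equation}\label{eq:information}
 \sum_vw_v\,\E D_v\le Wh(\beta)\le\beta W\log(ek).
\end{equation}

\smallskip
\noindent\emph{Selecting vertices with unpredictable labels.}
Apply Lemma~\ref{lem:flat} to $\nu_v$ and $s$, obtaining $\sigma_v$ and $\theta_v$. Let $\xi_1,\dots,\xi_n$ be uniform on $[0,1]$, independent of one another and of $\pi$. Define
\[
 S=\bigl\{v\in I:\xi_v\,\nu_v(\pi(v))<\sigma_v(\pi(v))\bigr\}.
\]
Let $\calG_v$ be generated by $\calF_v$ and $\xi_1,\dots,\xi_v$, so that $\calG_v$ determines $S\cap[v]$. The conditional distribution of $\pi(v)$ given $\calG_{v-1}$ and $X_v$ is still $\nu_v$. Therefore
\[
 \Prob\bigl(v\in S,\ \pi(v)=i\mid\calG_{v-1},X_v\bigr)=X_v\sigma_v(i).
\]
It follows that $\Prob(v\in S)=\E[X_v\theta_v]$. Since $\sigma_v\le\theta_v/s$, it also follows that every $\calG_{v-1}$-measurable set $A\subseteq V(T)$ satisfies
\begin{equation}\label{eq:flat}
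 \Prob\bigl(v\in S,\ \pi(v)\in A\mid\calG_{v-1}\bigr)
 \le\frac{|A|}s\,\Prob(v\in S\mid\calG_{v-1}).
\end{equation}

Put $L=\log(t/s)\ge\Lambda$. Lemma~\ref{lem:flat} gives
\[
 \E D_v\ge\E[X_vD_v]\ge(L-\log2)\,\E X_v-L\,\Prob(v\in S).
\]
Multiply by $w_v$, sum, and compare with \eqref{eq:information}. As $\Lambda-\log(2ek)=\log(8/e)>1$, we obtain
\begin{equation}\label{eq:selected}
 \E\,w(S)\ge\beta W\left(1-\frac{\log(2ek)}L\right)
 \ge\beta W\left(1-\frac{\log(2ek)}\Lambda\right)
 \ge\frac W{k\Lambda}.
\end{equation}

\smallskip
\noindent\emph{Selected vertices have few earlier selected neighbours.}
Fix $v$. For $0\le u<v$, let $S_u=S\cap N_G(v)\cap[u]$. Let $A_u$ be the set of vertices of $T$ with no neighbour in $\pi(S_u)$, and put
\[
 \Phi_u=|A_u|\,\one_{\{|A_u|\ge s\}}\,(1-p/4)^{-|S_u|}.
\]
The sets $A_u$ decrease, and $\Phi_0=t$. We claim that $(\Phi_u)$ is a supermartingale with respect to $(\calG_u)$.

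Condition on $\calG_{u-1}$. We have $\Phi_u=\Phi_{u-1}$ unless $u\in N_G(v)$, $|A_{u-1}|\ge s$ and $u\in S$. Assume the first two conditions. By Lemma~\ref{lem:expansion}, at most $4\eps^2t^2/s\le s/4$ labels have fewer than $p|A_{u-1}|/2$ neighbours in $A_{u-1}$. Conditionally on $u\in S$, inequality \eqref{eq:flat} shows that $\pi(u)$ avoids these labels with probability at least $3/4$. When it does, $|A_u|\le(1-p/2)|A_{u-1}|$. So
\[
 \E\bigl[\,|A_u|\bigm|\calG_{u-1},\,u\in S\bigr]\le(1-p/4)|A_{u-1}|,
\]
which proves the claim.

Since $S$ is independent in $G_\pi$, the event $v\in S$ implies $\pi(v)\in A_{v-1}$. By \eqref{eq:flat} with $A=A_{v-1}$, we therefore have $|A_{v-1}|\ge s$ almost surely on this event. Put $m=\lceil12\Lambda/p\rceil\le13\Lambda/p$. Markov's inequality for $\Phi_{v-1}$, together with \eqref{eq:ts}, yields
\begin{equation}\label{eq:degree}
 \Prob\bigl(v\in S,\ |S\cap N_G(v)\cap[v-1]|\ge m\bigr)
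 \le\frac ts\,e^{-pm/4}
 \le\frac{20k}{(16k)^3}
 \le\frac1{2k\Lambda}.
\end{equation}

\smallskip
\noindent\emph{Returning to $G$.}
Let $S'$ consist of the vertices of $S$ with fewer than $m$ earlier $G$-neighbours in $S$. By \eqref{eq:selected} and \eqref{eq:degree}, $\E\,w(S')\ge W/(2k\Lambda)$. The graph $G[S']$ can be coloured greedily with $m$ colours, so $w(S')\le m\,\alpha_w(G)$ in every outcome. Thus
\[
 W\le2k\Lambda m\,\alpha_w(G)\le\frac{26k\Lambda^2}p\,\alpha_w(G),
\]
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the template of Lemma~\ref{lem:template} with $\eps=1/(80k)$. Then
\[
 26k/p\le104k(240gk)^{g-4}<(240gk)^{g-3}.
\]
Let $w$ be a weighting attaining $\chif(G)$. Theorem~\ref{thm:extraction} supplies a labelling $\pi$ with $\alpha_w(G_\pi)<w(V(G))/k$. The graph $G_\pi$ has odd girth at least $g$, and $w$ witnesses $\chif(G_\pi)>k$. For the Hall ratio, use a $\{0,1\}$-valued weighting attaining $\rho(G)$.
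\end{proof}

\section{Extraction for the strict vector chromatic number}\label{sec:vector}

We now transfer an optimal semidefinite solution from $G$ to $G_\pi$. For a real matrix $Z$, write
\[
 \|Z\|=\max\bigl\{x^{\mathsf T}Zy:\ x,y\text{ have entries }\pm1\bigr\}.
\]
The error made in the transfer is estimated in this norm by symmetrization, as in the work of Rudelson and Vershynin on random submatrices \cite{RV}. It is then controlled through Grothendieck's inequality, as in the work of Gu\'edon and Vershynin \cite{GV}.

\begin{lemma}[Structure of an optimal solution]\label{lem:optimal}
Let $X$ be a feasible matrix attaining $N=\vt(G)$. Put $w_v=X_{vv}$, $A=X-\diag(w)$ and $|x|_w^2=\sum_vw_vx_v^2$. Then
\[
 |x^{\mathsf T}Ay|\le N|x|_w|y|_w\quad\text{for all }x,y,
 \qquad
 \sum_u\Bigl(\sum_vA_{uv}^2\Bigr)^{1/2}\le\sqrt N .
\]
\end{lemma}

\begin{proof}
Rows with $w_v=0$ vanish and may be discarded. Let $Y_{uv}=X_{uv}/\sqrt{w_uw_v}$. For every unit vector $z$ the matrix $(z_uY_{uv}z_v)$ is feasible, so $z^{\mathsf T}Yz\le N$. The eigenvalues of $Y$ therefore lie in $[0,N]$. As $N\ge1$, subtracting the identity leaves a matrix of operator norm at most $N$, which is the first claim.

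Also $NY-Y^2$ is positive semidefinite, so $\sum_uY_{uv}^2\le NY_{vv}=N$ for every $v$. Since $\sum_uw_u=1$, the Cauchy--Schwarz inequality gives
\[
 \sum_u\Bigl(\sum_vA_{uv}^2\Bigr)^{1/2}
 \le\sum_u\sqrt{w_u}\Bigl(\sum_vw_vY_{uv}^2\Bigr)^{1/2}
 \le\Bigl(\sum_vw_v\sum_uY_{uv}^2\Bigr)^{1/2}\le\sqrt N .\qedhere
\]
\end{proof}

The next lemma combines the standard symmetrization and contraction principles \cite{LT}.

\begin{lemma}[Symmetrization]\label{lem:sym}
Let $(\xi_u)$ be finitely many independent random variables with finite ranges, and let $f_u(\xi_u,y)$ be real numbers indexed by $y$ in a finite set. If $(r_u)$ are independent uniform signs, independent of $(\xi_u)$, then
\[
 \E\max_y\sum_u|f_u(\xi_u,y)|
 \le\max_y\sum_u\E|f_u(\xi_u,y)|+2\,\E\max_y\sum_ur_uf_u(\xi_u,y).
\]
\end{lemma}

\begin{proof}
Let $(\xi_u')$ be an independent copy of $(\xi_u)$. The left side minus the first term on the right is at most
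\[
 \E\max_y\sum_u\bigl(|f_u(\xi_u,y)|-|f_u(\xi'_u,y)|\bigr).
\]
Multiplying the $u$th bracket by $r_u$ does not change this expectation, so it is at most $2\,\E\max_y\sum_ur_u|f_u(\xi_u,y)|$. The absolute values can now be removed one index at a time, with the other signs fixed, because any real functions $a,f$ satisfy
\begin{align*}
 \max(a+|f|)+\max(a-|f|)
 &\le\max_{y,y'}\bigl(a(y)+a(y')+|f(y)-f(y')|\bigr)\\
 &=\max(a+f)+\max(a-f).\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Vector extraction]\label{thm:vector-extraction}
Let $T$ be an $(\eps,p)$-template, and let $\vt(G)=N$. Some labelling $\pi:V(G)\to V(T)$ satisfies
\[
 \frac1{\vt(G_\pi)}\le8\eps+\frac{33}{\sqrt{pN}} .
\]
\end{theorem}

\begin{proof}
Take $X,w,A$ as in Lemma~\ref{lem:optimal}. Below, $\E_i$ and $\E_j$ denote uniform averages over $V(T)$. Define
\[
 \kappa(i,j)=p^{-1}\one_{\{ij\in E(T)\}}-1 .
\]
For every $j$ we have $\E_i\kappa(i,j)^2\le1/p$. By the definition of a template,
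\[
 \kappa(i,j)=\sum_b\lambda_b\phi_b(i)\phi_b(j),\qquad|\lambda_b|\le\eps,
\]
where the real functions $\phi_b$ are orthonormal for the uniform measure. For a random labelling $\pi$, put $Z_{uv}=A_{uv}\kappa(\pi(u),\pi(v))$. We first show that
\begin{equation}\label{eq:norm}
 \E\|Z\|\le4\eps N+16\sqrt{N/p}.
\end{equation}

For $U\subseteq V(G)$, let $Z^U$ be obtained from $Z$ by setting to zero all entries except those with $u\in U$ and $v\notin U$. The diagonal of $Z$ vanishes, so $Z$ is four times the average of $Z^U$ over all $U$. It is therefore enough to prove $\E\|Z^U\|\le\eps N+4\sqrt{N/p}$ for each fixed $U$. Until this is done, $u$ ranges over $U$ and $v$ over its complement.

We have
\[
 \|Z^U\|=\max_y\sum_u\Bigl|\sum_vA_{uv}\kappa(\pi(u),\pi(v))y_v\Bigr|.
\]
Fix the labels outside $U$, and apply Lemma~\ref{lem:sym} to the labels in $U$. By Lemma~\ref{lem:optimal}, the term with random signs is
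\[
 2\sum_v\E\Bigl|\sum_ur_uA_{uv}\kappa(\pi(u),\pi(v))\Bigr|
 \le2\sum_v\Bigl(\frac1p\sum_uA_{uv}^2\Bigr)^{1/2}\le2\sqrt{N/p}.
\]
The other term is
\[
 \max_y\sum_u\E_i\Bigl|\sum_vA_{uv}\kappa(i,\pi(v))y_v\Bigr|
 =\max_x\sum_v\Bigl|\sum_uA_{uv}\,\E_i\bigl[\kappa(i,\pi(v))x_u(i)\bigr]\Bigr|,
\]
where $x$ ranges over families of functions $x_u:V(T)\to\{\pm1\}$. Apply Lemma~\ref{lem:sym} to the right side, now averaging over the labels outside $U$. The term with random signs is
\[
 2\sum_u\E_i\,\E\Bigl|\sum_vr_vA_{uv}\kappa(i,\pi(v))\Bigr|\le2\sqrt{N/p}.
\]
The remaining term is the maximum, over functions $x_u,y_v:V(T)\to\{\pm1\}$, of
\[
 \sum_{u,v}A_{uv}\,\E_i\E_j\bigl[\kappa(i,j)x_u(i)y_v(j)\bigr]
 =\sum_b\lambda_b\,(x^b)^{\mathsf T}Ay^b .
\]
Here $x^b_u=\E_i[x_u(i)\phi_b(i)]$ and $y^b_v=\E_j[y_v(j)\phi_b(j)]$, and the other coordinates of $x^b$ and $y^b$ are zero. Bessel's inequality gives $\sum_b|x^b|_w^2\le1$ and $\sum_b|y^b|_w^2\le1$. By Lemma~\ref{lem:optimal} and Cauchy--Schwarz, the last display is at most $\eps N$. This proves \eqref{eq:norm}.

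Fix a labelling for which $\|Z\|$ is at most its expectation. Semidefinite duality gives a diagonal matrix $\Delta$ such that $Z+\Delta$ is positive semidefinite and
\[
 \tr\Delta=\max\Bigl\{-\sum_{u,v}Z_{uv}\langle z_u,z_v\rangle:\ z_v\text{ unit vectors}\Bigr\}.
\]
Grothendieck's inequality, whose constant is less than $2$ \cite{Krivine}, bounds the right side by $2\|Z\|$.

The matrix $X'=X+Z+\Delta$ is positive semidefinite. Its off-diagonal entries are $p^{-1}A_{uv}\one_{\{\pi(u)\pi(v)\in E(T)\}}$, so $X'/\tr X'$ is feasible for $G_\pi$. The entries of $X'$ sum to at least $N$, because those of the positive semidefinite matrix $Z+\Delta$ have non-negative sum. Consequently
\[
 \frac1{\vt(G_\pi)}\le\frac{1+2\|Z\|}N\le\frac1N+8\eps+\frac{32}{\sqrt{pN}} .
\]
Since $p\le1\le N$, we have $1/N\le1/\sqrt{pN}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
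Take the template of Lemma~\ref{lem:template} with $\eps=1/(16k)$. If $N=\vt(G)\ge(48gk)^{g-2}$, then $pN\ge(24gk)^2\ge(66k)^2$. Theorem~\ref{thm:vector-extraction} gives a labelling with $\vt(G_\pi)\ge k$. This is the upper bound.

For the lower bound we recall the trace bound of \cite{AK}. Let $H$ have at most $n$ vertices and odd girth at least $g$. Form the matrix $Y$ for $H$ as in the proof of Lemma~\ref{lem:optimal}, and let $B$ be $Y$ minus the identity. The largest eigenvalue of $B$ is $\vt(H)-1$, and all its eigenvalues are at least $-1$. Since $B$ is supported on the edges of $H$, we have $\tr B^{g-2}=0$. Hence
\[
 (\vt(H)-1)^{g-2}\le n-1 .
\]
For $n=\lceil(k-1)^{g-2}\rceil$, every subgraph of $K_n$ of odd girth at least $g$ therefore has $\vt<k$, whereas $\vt(K_n)=n$.
\end{proof}

\section{Arbitrary templates}\label{sec:hom}

When $T$ has no expansion, we need every label to remain likely. We achieve this by revealing only a sparse random set of vertices. Conditioning on a small random sample, with entropy as the potential, is familiar from correlation rounding; see Raghavendra and Tan \cite{RT}.

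\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Suppose that for every labelling $\pi$ there is a homomorphism $c=c_\pi:G_\pi\to F$, and fix one for each $\pi$. Let $w$ attain $\chif(G)$, let $W$ be its total weight, and identify $V(G)$ with $[n]$ so that $w_1\ge\dots\ge w_n$. Put
\[
 \Lambda=\log(4tq),\qquad
 \theta=\frac1{28t\Lambda},\qquad
 \eta=\frac\theta{2tq},\qquad
 m=\lceil\Lambda/\eta\rceil\le57t^2q\Lambda^2 .
\]
Let $\pi$ be a random labelling. Independently, let $R$ contain each vertex with probability $\theta$, all choices being independent. Let $\calF_v$ be generated by $R\cap[v]$ and the pairs $(\pi(u),c(u))$ with $u\in R\cap[v]$. Let $\mu_v$ be the conditional distribution of $(\pi(v),c(v))$ given $\calF_{v-1}$. Let $\nu_v$ be its first marginal, and put $D_v=\log t-\Ent(\nu_v)$.

Fix $j\le n$ and write $C_j$ for the restriction of $c$ to $R\cap[j]$. Conditioning reduces entropy, so
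\begin{align*}
 \sum_{v\le j}\Ent(\pi(v)\mid\calF_{v-1})
 &\ge\sum_{v\le j}\Ent\bigl(\pi(v)\mid R,C_j,\pi(1),\dots,\pi(v-1)\bigr)\\
 &\ge j\log t-\Ent(C_j\mid R)\ \ge\ j\log t-\theta j\log q .
\end{align*}
By \eqref{eq:abel}, $\sum_vw_v\E D_v\le\theta W\log q\le W/(28t)$.

Call $v$ \emph{good} if $\nu_v(i)\ge1/(2t)$ for every $i\in V(T)$. We have $D_v=t^{-1}\sum_i\psi(t\nu_v(i))$, where $\psi(x)=x\log x-x+1$. The function $\psi$ is non-negative, and it exceeds $1/7$ on $[0,1/2]$. So a vertex that is not good has $D_v\ge1/(7t)$, and such vertices have expected total weight at most $W/4$.

Let $v$ be good. For every label $i$ choose $a(i)\in V(F)$ with $\mu_v(i,a(i))\ge1/(2tq)$. Since $T\not\to F$, there is an edge $ii'$ of $T$ with $a(i)a(i')\notin E(F)$. Call $(i',a(i'))$ the \emph{type} of $v$, and $(i,a(i))$ its \emph{witness}. All choices are made by a fixed rule, so the type and the witness are determined by $\calF_{v-1}$. Say that $v$ \emph{fires} if $v\in R$ and $(\pi(v),c(v))$ equals its witness. Given $\calF_{v-1}$, a good vertex $v$ fires with probability at least $\eta$.

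Suppose that an earlier neighbour $u$ of $v$ has type $(i',b)$ and fires. This event is determined by $\calF_{v-1}$. On it, $\pi(v)=i'$ implies $uv\in E(G_\pi)$, and hence $c(v)\ne b$. Thus $\mu_v(i',b)=0$, and $v$ does not have type $(i',b)$.

Consequently, if $v$ and at least $m$ of its earlier neighbours have a given type, then the first $m$ of those neighbours all fail to fire. This has probability at most $(1-\eta)^m$. There are at most $tq$ types, so
\[
 \Prob(v\text{ is good and has at least $m$ earlier neighbours of its own type})
 \le tq\,e^{-\eta m}\le\tfrac14 .
\]
The good vertices with fewer than $m$ earlier neighbours of their own type therefore have expected weight at least $W/2$. They induce a $tqm$-colourable subgraph of $G$, by greedy colouring within each type. It follows that
\[
 \chif(G)=\frac W{\alpha_w(G)}\le2tqm\le114\,t^3q^2\Lambda^2,
\]
a contradiction. Hence some $G_\pi$ has no homomorphism to $F$, and $G_\pi\to T$.
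\end{proof}

\section{Lower bounds and limits of the method}\label{sec:limits}

The lower bounds for $\chif$ and $\rho$ come from classical Ramsey estimates.

\begin{proposition}[Complete hosts]\label{prop:lower}
For $f\in\{\chif,\rho\}$ and every fixed odd $g\ge5$,
\[
 M_f(k,g)=\Omega_g\bigl(k^{(g-1)/2}\bigr),
 \qquad
 M_f(k,5)=\Omega(k^2\log k).
\]
\end{proposition}

\begin{proof}
Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} proved that an $n$-vertex graph with no cycle of length $2j+1$ has an independent set of size $\Omega_j(n^{j/(j+1)})$. For triangle-free graphs, Ajtai, Koml\'os and Szemer\'edi \cite{AKS} obtained $\Omega(\sqrt{n\log n})$. Take $2j+1=g-2$ and repeatedly remove a largest independent set. This shows that every subgraph $H$ of $K_N$ of odd girth at least $g$ has $\chi(H)=O_g(N^{2/(g-1)})$, and that $\chi(H)=O(\sqrt{N/\log N})$ when $g=5$. Since $f(H)\le\chi(H)$ and $f(K_N)=N$, both bounds follow.
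\end{proof}

Corollary~\ref{cor:rodl} is the case $g=5$ of Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}.

\begin{proof}[Proof of Corollary~\ref{cor:integer}]
Each removal of a largest independent set deletes at least a $1/\rho(G)$ fraction of the remaining vertices. Hence $\chi(G)\le1+\rho(G)\log n$. Apply Theorem~\ref{thm:main} for the Hall ratio, and use $\chi(H)\ge\rho(H)$.
\end{proof}

\begin{remark}[The polynomially sparse regime]
Fix $P\ge2$ and $C\ge1$, and suppose that $e(G)\le C\chi(G)^P$, as in \cite{Li}. After isolated vertices are deleted, $\log n=O_{P,C}(\log\chi(G))$. Corollary~\ref{cor:integer} then gives the threshold $O_{g,P,C}(k^{g-3}\log^3k)$ for odd girth $g$. Complete graphs lie in this regime, so its threshold for triangle-free $k$-chromatic subgraphs is $k^{2+o(1)}$.
\end{remark}

The proofs of Theorems~\ref{thm:extraction} and~\ref{thm:hom} set aside the vertices whose labels are predictable. For a fixed weighting this loss is affordable. For the ordinary chromatic number it need not be, since a set of very small weight can carry almost all of $\chi(G)$. We leave the following open.

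\begin{question}[Integer thresholds]
Is $M_\chi(k,g)\le k^{O_g(1)}$? Does Theorem~\ref{thm:hom} hold, with any bound depending only on $T$ and $F$, when $\chif(G)$ is replaced by $\chi(G)$?
\end{question}

\end{document}
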